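# The maximum mass and compactness of Wyman–Adler type charged anisotropic self-bound stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum masses of charged anisotropic stars with the Wyman–Adler potential $e^\nu\propto(1+Cr^2)^2$ have so far been found by scanning chosen families of charge and anisotropy functions. Here the mass is maximized over all such functions, subject to the usual conditions of regularity, monotonicity and causality and to $\rho\ge P_r+2P_t$. At surface density $\rho_s$ the maximum is $\mu_*(8\pi\rho_s)^{-1/2}$, where $\mu_*$ is the maximum over an explicit one-parameter family and $0.48<\mu_*<0.49$. Every star of maximum mass is isotropic and has a linear equation of state. For the potential $(1+Cr^2)^N$, the least upper bound of $M/R$ is $N/(N+1)$. If the electric field is also required to increase outward, an elementary Wyman–Adler solution comes within 7% of the largest possible mass.

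## 1 Introduction

Since Tolman [1], exact solutions of Einstein's equations have been used to estimate how massive and how compact a cold star can be. Solutions whose density stays positive where the pressure vanishes are of special interest, because they can describe self-bound objects such as strange quark stars [2]. The Wyman–Adler solution [3] is one of these. It is the member $N=2$ of the family $e^\nu\propto(1+Cr^2)^N$ studied by Durgapal [4].

Many charged analogues of this family are known; Table 1 of [5] lists more than twenty. In each, a charge distribution is chosen for its integrability, and its parameters are varied until an acceptability condition [6] fails. Murad and Fatema [5] added pressure anisotropy to this scheme. For $N=2$ and $\rho_s=4.68\times10^{14}\,\mathrm{g\,cm^{-3}}$ they found masses up to $2.90M_\odot$ and values of $2M/R$ up to $0.864$. Within their families, anisotropy raised the maximum mass.

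Later work has also used prescribed profiles. Bhar et al. [7] combined the same potential with the Finch–Skea form [8] of $e^\lambda$ and reported a compactness parameter $0.823$. Santana et al. [9] proved exact admissibility bounds for $N=1$, with a cubic charge profile and a radial bag equation of state. In the other direction, Andréasson's inequality [10] needs no ansatz, but it does not involve the surface density. We know of no work that determines the best value over all charge distributions and anisotropies for the Wyman–Adler potential.

This paper solves that problem for the class of stars defined in Sect. 3. Write $\mu=M\sqrt{8\pi\rho_s}$, so that the heaviest star of [5] has $\mu=0.403$.

- For $N=2$ the maximum of $\mu$ is attained and lies between $0.48$ and $0.49$. All maximizers are isotropic, with a linear equation of state (Theorem 1).
- For every $N\ge1$ the supremum of $M/R$ is $N/(N+1)$ (Theorem 2).
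- If $N=2$ and the electric field must also increase outward, we obtain two-sided bounds. The lower ones, $\mu=0.458\ldots$ and $2M/R=0.944\ldots$, come from an elementary solution (Theorem 3).

Several tools are taken from Ivanov [11]. For charged perfect fluids with given $\nu$, he showed that a linear equation of state leads to a linear equation for $e^{-\lambda}$, and he gave the isotropic form of (8) and the matching relations (13). The idea that a linear equation of state should be extremal goes back to the neutral mass bound of Rhoades and Ruffini [12]. The new ingredient is that decreasing sound speeds make $P_r+P_t$ a convex function of $\rho+P_r$. The charge drops out of both sums, so any star can be compared with a linear one.

Section 2 gives the field equations and three families of solutions. Section 3 states the acceptability criteria, and Sect. 4 treats the boundary conditions. The theorems are proved in Sect. 5 and applied to strange stars in Sect. 6. Section 7 concludes.

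## 2 Interior Solutions of the Einstein–Maxwell Equations

### 2.1 Field equations

We set $G=c=1$ and $\kappa=8\pi$, and take

$$ds^2=e^\nu dt^2-e^\lambda dr^2-r^2d\Omega^2,\qquad e^\nu=B_N(1+x)^N,\quad x=Cr^2, \tag{1}$$

with $C>0$ and real $N\ge1$. Let $q(r)$ be the enclosed charge, and define

$$Z=e^{-\lambda}=1-xw,\qquad y=\frac{Nx}{1+x},\qquad s=\frac1{1+y},$$

$$(\varrho,p_r,p_t)=\frac{\kappa}{C}(\rho,P_r,P_t),\qquad \epsilon=\frac{q^2}{Cr^4},\qquad \Delta=p_t-p_r .$$

A prime denotes $d/dx$. The Einstein–Maxwell equations [5] are

$$xp_r=(1+2y)Z-1+x\epsilon, \tag{2}$$

$$xp_t=(1+y)xZ'+\left[2y+(1-2/N)y^2\right]Z-x\epsilon, \tag{3}$$

$$x\varrho=1-Z-2xZ'-x\epsilon . \tag{4}$$

They imply the equilibrium equation

$$p_r'=-\frac{y}{2x}(\varrho+p_r)+\frac{\Delta}{x}+j,\qquad j=\frac{(x^2\epsilon)'}{x^2}. \tag{5}$$

Where $j>0$, the enclosed charge $|q|$ increases outward.

### 2.2 Elimination of the charge distribution

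The sums $A=\varrho+p_r$ and $S=p_r+p_t$ depend only on the metric:

$$xA=2yZ-2xZ',\qquad xS=(1+y)xZ'+\left[1+4y+(1-2/N)y^2\right]Z-1. \tag{6}$$

Eliminating $Z'$ gives

$$x(A+2sS)=2\left(\frac{bZ}{s}-s\right),\qquad b(s)=s^2+5s(1-s)+\left(2-\frac2N\right)(1-s)^2. \tag{7}$$

With $f=Z/s^2-1$, the second equation of (6) reads

$$\left[x(1+x)^Nf\right]'=x(1+x)^N\,S/s. \tag{8}$$

For $N=2$ we have $s=(1+x)/(1+3x)$ and $b=1+3s-3s^2$. For any constant $\theta\in[0,1]$, (6) then gives

$$(1+x)(S-\theta A)=8-4\theta-L_\theta w, \tag{9}$$

where

$$L_\theta w=\left[1+2\theta+(3+2\theta)x\right]xw'+\left[2+2\theta+(12-2\theta)x\right]w .$$

**Comparison principle.** *If $g\in C^1[0,X]$ and $L_\theta g\ge0$, then $g\ge0$. If in addition $g(X)=0$, then $g\equiv0$.*

Indeed, $L_\theta$ has an integrating factor $I>0$ on $(0,X]$ that behaves like $x^{(2+2\theta)/(1+2\theta)}$ at the centre. The product $Ig$ starts from zero and is non-decreasing.

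### 2.3 Stellar models

**Case I: linear equation of state ($N=2$).** For $0<\sigma\le\frac12$ put

$$\theta=\frac4{8-\sigma}\in\left(\tfrac12,\tfrac8{15}\right],\qquad v=\frac2{6-\sigma}\in\left(\tfrac13,\tfrac4{11}\right].$$

We impose $p_r=p_t=v(\varrho-\sigma)$. This is equivalent to $\Delta=0$ together with $S=\theta(A-\sigma)=4-\theta(8-A)$. By (2), (3) and (9), these conditions become

$$\epsilon=-\frac{x\,[2w+(1+3x)w']}{2(1+x)},\qquad L_\theta w=4+4\theta+(8\theta-4)x. \tag{10}$$

This is an instance of Ivanov's linear equation. A power series gives the regular solution $w_\infty+(2-w_\infty)\,{}_2F_1(1,\gamma+d;\gamma;-\beta x)$, where

$$w_\infty=\frac{\sigma}{22-3\sigma},\quad \beta=\frac{32-3\sigma}{16-\sigma},\quad \gamma=\frac{40-3\sigma}{16-\sigma},\quad d=\frac{88-12\sigma}{32-3\sigma}-\gamma .$$

By Pfaff's transformation this solution is

$$w_\sigma(x)=w_\infty+\frac{2-w_\infty}{1+\beta x}\;{}_2F_1\!\left(1,-d;\gamma;\frac{\beta x}{1+\beta x}\right). \tag{11}$$

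At the centre $w_\sigma=2$, $A=8$ and $S=4$.

**Case II: an elementary anisotropic solution ($N=2$).** Put $z=2x/(1+2x)$ and $\eta=(1+\sqrt5)/8$. Choose

$$e^\lambda=1+2x,\qquad \epsilon=\tfrac12z^2-\eta z^3,\qquad 0\le x\le\frac{1+\sqrt5}2 .$$

The metric is of the Adler–Finch–Skea type used in [7], with a different electric field. Equations (2)–(4) give

$$\varrho=6-10z+\tfrac72z^2+\eta z^3,\quad p_t=2-4z+\tfrac32z^2+\eta z^3,\quad \Delta=z^3\left(2\eta-\frac1{2-z}\right). \tag{12}$$

**Case III: stars close to charged dust (any $N$).** The choice $f=0$, $p_r=p_t=0$ is Bonnor's charged dust [11, 13]. For the potential (1) it has

$$\varrho_d=\frac{2(N-y)\,[3+(1-2/N)y]}{(1+y)^3},\qquad \epsilon_d=\frac{y^2s^2}{x}.$$

Given $X>0$ and a small $\delta>0$, set $p_r=p_t=\delta\,[\varrho_d^2-\varrho_d(X)^2]$. Then (8) determines the regular $Z$, (2) determines $\epsilon$, and (4) determines $\varrho$.

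## 3 Criteria for Physical Acceptability

By a *star* we mean a solution with $w$ and $\epsilon$ smooth on $[0,X]$, where $X=CR^2$, and with $\epsilon(0)=0$. At the centre $\varrho=3w(0)$ and $p_r=p_t=2N-w(0)$. We write $v_r=p_r'/\varrho'$ and $v_t=p_t'/\varrho'$ for the squared sound speeds.

A star is *admissible* if it satisfies the following on $[0,X]$.

- **(a) Regularity.** $Z>0$, $\varrho>0$, $\epsilon\ge0$ and $p_t\ge0$. Also $p_r>0$ for $x<X$, and $p_r(X)=0$.
- **(b) Monotonicity and causality.** $\varrho'<0$ and $0\le v_r,v_t\le1$.
- **(c) Sound speeds.** $v_r$ and $v_t$ do not increase outward.
- **(d) Energy condition.** $\varrho\ge p_r+2p_t$.

Conditions (a)–(c) are the inequalities that delimit the maximum mass in Sect. 5.3 of [5], and (d) is on the list of criteria there. No sign is assumed for $\Delta$. One further criterion on that list is treated separately, in Sect. 5.4:

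- **(e) Increasing electric field.** $\epsilon'\ge0$.

The list also asks for strictly decreasing pressures and sound speeds, decreasing ratios $p_r/\varrho$ and $p_t/\varrho$, and $\Gamma=Av_r/p_r>4/3$. We call these the *supplementary conditions*. Our upper bounds do not use them, and imposing them will not lower any of our lower bounds.

By (c), each pressure is a convex function of $\varrho$. If a pressure $p$ vanishes at the surface density $\varrho_s$, then $dp/d\varrho\ge p/(\varrho-\varrho_s)$. Hence $p/\varrho$ decreases outward, and $\Gamma\ge A/(\varrho-\varrho_s)$.

## 4 Physical Boundary Conditions

### 4.1 Mass and charge

In this section all functions are evaluated at $x=X$. Matching to the Reissner–Nordström metric requires $B_N=Z(1+X)^{-N}$ and $Z=1-2M/R+Q^2/R^2$. Together with $p_r=0$, this gives

$$\chi:=\frac MR=1-\frac Zs,\qquad \frac{Q^2}{R^2}=X\epsilon=1-(1+2y)Z. \tag{13}$$

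Under (a) we have $0<Z\le1/(1+2y)$, so $0<\chi<1$.

### 4.2 Surface density

Put $D=X\varrho_s=\kappa\rho_sR^2$ and $T=Xp_t(X)\ge0$. Then $\mu^2=\chi^2D$, and (7) becomes

$$D+2sT=2\,[\,b(1-\chi)-s\,]. \tag{14}$$

Therefore

$$\mu^2\le\phi(s,\chi):=2\chi^2[\,b(1-\chi)-s\,]\le\Phi(s):=\frac{8(b-s)^3}{27b^2}. \tag{15}$$

The first inequality is an equality exactly when $T=0$. As a function of $\chi>0$, $\phi$ has its maximum $\Phi$ at

$$\chi_0(s)=\frac{2(b-s)}{3b},$$

and it strictly decreases beyond that point.

For $s\ge1/(N+1)$ we have $db/ds=1+4/N-(4+4/N)s\le1$. So $\phi$ strictly decreases in $s$ for each $\chi\in(0,1)$. Hence $\Phi$ strictly decreases in $s$, that is, it strictly increases with $X$.

## 5 Construction of Extremal Fluid Spheres

### 5.1 Pressure and density gradients

**Lemma 1.** *In Case I the pressure has a first zero $X_\sigma$. On $[0,X_\sigma]$ the solution is an admissible star with $j>0$. The function $X_\sigma$ is continuous, $X_{1/2}<3$, and $X_\sigma\to\infty$ as $\sigma\to0$.*

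*Proof.* The comparison principle gives $w_\infty\le w\le2$. While $S>0$, (8) gives $Z\ge s^2$, that is,

$$w\le\frac{4(1+2x)}{(1+3x)^2}<\frac1x. \tag{16}$$

Since $w\ge w_\infty>0$, the pressure has a first zero $X_\sigma$. We work on $[0,X_\sigma]$, where $\varrho\ge\sigma$.

*The charge.* Eliminating $w'$ by the first equation of (10), we find

$$\varrho=\frac{(3+5x)w-(5+7x)\epsilon}{1+3x},\qquad A=\frac4{1+x}+\frac{(2-10x^2)w}{(1+x)(1+3x)}-\frac{4(1+x)\epsilon}{1+3x},$$

$$\varrho'=-\frac{10(1+x)w}{(1+3x)^2}+\frac{4(1+x)(1+8x)\epsilon}{x(1+3x)^2}-\frac{5+7x}{1+3x}\,j. \tag{17}$$

The formula for $\varrho$ shows that $\epsilon<w<1/x$. Equation (5) reads $v\varrho'=j-A/(1+x)$, and substitution gives

$$(1+3x)\,[1+3x+v(5+7x)]\,j=\frac{H}{(1+x)^2}+4\,[v(1+x)(1+8x)-x(1+3x)]\,\frac\epsilon x, \tag{18}$$

where

$$H=4(1+3x)^2-\left[10v(1+x)^3-(2-10x^2)(1+3x)\right]w .$$

At the centre $j=3\epsilon'$, and (18) gives $(3+11v)\epsilon'(0)=8-20v>0$.

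Now consider a point with $x>0$ and $\epsilon\ge0$. Since $\frac13<v<\frac25$, the last term of (18) is at least $\frac43(1+6x-x^2)\epsilon/x$, and

$$H>4(1+3x)^2-(2+6x+22x^2+34x^3)\,w .$$

If $x\le\frac13$, then $w\le2$ gives $H>4x(3-2x-17x^2)>0$, and the last term of (18) is non-negative. If $x\ge\frac13$, then (16) gives

$$H>\frac{4(13x^4+30x^3+20x^2+2x-1)}{(1+3x)^2}>\frac43(1+x)^2 .$$

The second inequality is equivalent to $30x^4+66x^3+38x^2-2x-4>0$, which holds in this range. The last term of (18) is at least $-\frac43x\epsilon>-\frac43$.

In both ranges $j>0$. So $x^2\epsilon$, which is initially positive, keeps increasing on the whole interval.

*The density.* By (17), $\varrho'(0)=-20-11\epsilon'(0)<0$. Put $\zeta=Z/(1+x)^2$, so that $\zeta'=-A/[2(1+x)^2]$. Equation (7) reads

$$\frac{x(1+3x)}{2(1+x)}A+xS=(1+12x+15x^2)\zeta-1 .$$

Differentiating and using $S'=\theta A'$ gives

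$$\ell A'+S+\frac{1+9x+9x^2}{(1+x)^2}A=6(2+5x)\zeta,\qquad \ell=x\left[\theta+\frac{1+3x}{2(1+x)}\right].$$

Divide by $2+5x$ and differentiate again. At any point where $A'=0$, the result is

$$(2+5x)\,\ell A''=5S-\frac{21+75x+90x^2+30x^3}{(1+x)^3}A<0,$$

because $S<A$. At a first zero of $A'$ we would have $A''\ge0$. Hence $A'=(1+v)\varrho'<0$ throughout.

This proves (a)–(c). Condition (d) follows from $\varrho-p_r-2p_t=A-2S=(2\theta-1)(8-A)\ge0$.

*The boundary.* The zero $X_\sigma$ is simple, so it depends continuously on $\sigma$. At the boundary $s^2<Z<1/(1+2y)$, and (14) gives

$$6s^2(1-s)<D=\sigma X_\sigma<\frac{2y(3+y)}{(1+y)(1+2y)}<\frac32. \tag{19}$$

The upper bound gives $X_{1/2}<3$. The lower bound says that $\sigma>12(1+X_\sigma)^2/(1+3X_\sigma)^3$, so $X_\sigma\to\infty$ as $\sigma\to0$. ∎

*Remark.* The sound speed in Case I is constant, but a small change makes it strictly decreasing. Let $A_\sigma$ denote the function $A$ of Case I. Keep $\Delta=0$, and use (9) to solve

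$$S=\theta(A-\sigma)+\delta\,(8-A_\sigma)^2 .$$

For small $\delta>0$ the solution is close to Case I, with all derivatives, on a slightly larger interval, and it still has $w(0)=2$. So $\epsilon/x>0$, $\varrho'<0$, $\frac13<v_r<1$ and the simple zero of the pressure all persist. Moreover $d^2S/dA^2=2\delta+O(\delta^2)>0$, and

$$A-2S=(2\theta-1)(8-A)-2\delta(8-A_\sigma)^2\ge0 .$$

These stars are admissible and satisfy the supplementary conditions. Their masses tend to that of Case I as $\delta\to0$.

### 5.2 The maximum mass

Throughout this subsection $N=2$. Let $\mu_\sigma$ be the value of $\mu$ for the Case I star. By (14), with $s=s(X_\sigma)$,

$$\mu_\sigma=\sqrt{\sigma X_\sigma}\;\frac{b-s-\sigma X_\sigma/2}{b}.$$

**Lemma 2.** *The maximum $\mu_*=\max_{0<\sigma\le1/2}\mu_\sigma$ exists, and $0.48<\mu_*<0.49$. Also $\liminf_{\sigma\to0}\chi\ge9/14$.*

*Proof.* Every star with $X\le3$ satisfying (a) obeys, by (15),

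$$\mu^2\le\Phi(2/5)=\frac{10648}{46225}<0.48^2. \tag{20}$$

*Upper bound.* Put $u=1/(1+2x)$. Then $2u(8-\sigma)L_\theta=K_0+\sigma K_1$, where

$$K_0=-32u(1-u)\partial_u+88-40u,\qquad K_1=u(1-u)(3-u)\partial_u-12+8u .$$

Equation (10) becomes $(K_0+\sigma K_1)w=96u+\sigma(4-12u)$. For $g_0=(12u+2u^2)/7$ and $g_1=(1-u)(1+2u)/22$ one finds

$$\begin{aligned}
K_0g_0-96u&=-\tfrac{48}7u^2(1-u),\\
K_1g_0-(4-12u)&=-\tfrac47(1-u)(7+13u+4u^2+u^3),\\
K_0g_1&=\tfrac4{11}(1-u)(11+13u+6u^2),\\
K_1g_1&=-\tfrac1{22}(1-u)(12+13u-3u^2-4u^3).
\end{aligned}$$

On $0<u\le1$, the first line, the fourth line, and the sum of the middle two are all non-positive. The comparison principle therefore gives $w_\sigma\ge g_0+\sigma g_1$.

Suppose $X_\sigma\ge3$, and put $\tau=3s-1\in(0,\frac15]$ at the boundary. There $u=3\tau/(4+\tau)$, so $g_1\ge1/22$ and $5u+u^2\le15\tau/4$. Thus

$$Z\le\frac{1+5u+u^2}{7}-\frac D{22}\le\frac17+\frac{15\tau}{28}-\frac D{22}.$$

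By (13) and (14),

$$Z=\tfrac13(1+\tau)(1-\chi),\qquad D=\tfrac23\left[4-\tau^2-\chi(5+\tau-\tau^2)\right].$$

Substituting these gives

$$\chi\ge\frac{288-187\tau-28\tau^2}{448+336\tau-28\tau^2}\ge\frac{5-10\tau^2}{8+10\tau-10\tau^2}. \tag{21}$$

The second inequality is equivalent to $64-296\tau-354\tau^2+4950\tau^3\ge0$. For $\tau\le\frac1{10}$ the constant term dominates. For $\frac1{10}\le\tau\le\frac15$, both $64-296\tau$ and $4950\tau-354$ are positive.

The outer inequality in (21) is equivalent to $\frac65\chi+\frac37D\le1$. The inequality of arithmetic and geometric means then gives

$$\mu_\sigma^2=\chi^2D\le\frac{175}{729}<0.49^2 .$$

The first inequality in (21) gives $\liminf_{\sigma\to0}\chi\ge9/14$. Hence $\limsup_{\sigma\to0}\mu_\sigma^2\le\phi(\frac13,\frac9{14})<0.22$.

*Lower bound.* Evaluate (11) at $\sigma_1=0.14$ and $x=5$. Here $d=0.237789\ldots$, $\gamma=2.495586\ldots$, and the argument of ${}_2F_1$ is $0.908724\ldots$. Since $0<d<1$, all terms of the series after the first are negative. Keeping four of them gives

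$${}_2F_1<1-0.08658-0.01715-0.00611-0.00279=0.88737,$$

$$w_{\sigma_1}(5)<0.00649+0.18196\times0.88737<0.168 .$$

Choose $\sigma$ with $X_\sigma=5$. Then $s=3/8$, $b=109/64$ and $D=5\sigma=\frac{109}{12}Z-\frac34$.

Suppose $\sigma\le\sigma_1$, and let $\theta_1$ correspond to $\sigma_1$. Along this star

$$S-\theta_1(A-\sigma_1)=(\theta_1-\theta)(8-A)\ge0 .$$

By (9) and the comparison principle, $w_\sigma(5)\le w_{\sigma_1}(5)$. Then $Z>0.16$ and $D>0.7$, which contradicts $\sigma\le0.14$.

So $D>0.7$, and (14) gives $\chi<62.6/109$. By (21) with $\tau=1/8$, we also have $\chi>0.539>\chi_0(3/8)=170/327$. Since $\phi$ decreases beyond $\chi_0$,

$$\mu_\sigma^2>0.7\,(62.6/109)^2>0.2308>0.48^2 .$$

This exceeds the upper limit at $\sigma\to0$, so the continuous function $\mu_\sigma$ attains its maximum. ∎

**Theorem 1.** *Every admissible star with $N=2$ satisfies*

$$M\le\frac{\mu_*}{\sqrt{8\pi\rho_s}},\qquad 0.48<\mu_*<0.49,$$

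*whatever its charge distribution and anisotropy. Equality holds exactly for the Case I stars with $\mu_\sigma=\mu_*$.*

*Proof.* By (20) we may assume $X>3$. Let $\sigma$ be the smallest parameter with $X_\sigma=X$; it exists by Lemma 1. Denote the boundary values of this Case I star by $\bar\chi$ and $\bar D$. The two stars have the same boundary values of $s$ and $b$.

*Step 1: the case $\bar\chi<\chi_0(s)$.* For Case I stars with parameter near zero, Lemma 2 gives $\chi>\chi_0$, because $\chi_0(\frac13)=\frac8{15}<\frac9{14}$. By continuity, some $\tilde\sigma<\sigma$ has $\chi=\chi_0$. The minimality of $\sigma$ gives $X_{\tilde\sigma}>X$. Therefore

$$\mu^2\le\Phi(s(X))<\Phi(s(X_{\tilde\sigma}))=\mu_{\tilde\sigma}^2\le\mu_*^2 .$$

From now on we assume $\bar\chi\ge\chi_0(s)$.

*Step 2: convexity.* For the given star $A'<0$, and

$$\frac{dS}{dA}=1-\frac{1-v_t}{1+v_r}. \tag{22}$$

By (b) and (c), this does not increase outward. So $G=S-\theta(A-\sigma)$ is a convex function of $A$, and it is bounded above by the larger of its two end values.

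At the centre, (d) gives $w(0)\ge2$, and so $G(0)=2(1+\theta)(2-w(0))\le0$. At the surface,

$$XG(X)=T-\theta(D-\bar D).$$

Thus $G\le G_+:=\max\{G(X),0\}$ everywhere.

By (9) and (10),

$$L_\theta(w_\sigma-w)=(1+x)G,\qquad L_\theta\left(\tfrac1{10}+\tfrac18w_\sigma\right)\ge1+x .$$

The comparison principle gives $w_\sigma-w\le G_+(\frac1{10}+\frac18w_\sigma)$. At the boundary $w_\sigma<1/X<1/3$, so (13) yields

$$s(\bar\chi-\chi)\le\tfrac{17}{120}XG_+. \tag{23}$$

*Step 3: comparison of the masses.* If $\chi\ge\bar\chi$, then (15) gives

$$\mu^2\le\phi(s,\chi)\le\phi(s,\bar\chi)=\mu_\sigma^2 .$$

Otherwise put $h=\bar\chi-\chi>0$. Then (23) forces $G_+=G(X)>0$, and (14) gives $D-\bar D+2sT=2bh$. Eliminating $T$ from (23), we obtain

$$(1+2s\theta)(D-\bar D)\le2h\left(b-\tfrac{120}{17}s^2\right)\le\tfrac{30}{17}h .$$

The last step holds because the bracket decreases for $s\ge\frac13$. Since $1+2s\theta>\frac43$, it follows that $D-\bar D<\frac43h$.

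By (19) and $\bar\chi<1-s$, we have $\bar D/\bar\chi>6s^2>\frac23$. With $\xi=h/\bar\chi\in(0,1)$, this gives $D<\bar D(1+2\xi)$. Hence

$$\mu^2<\mu_\sigma^2(1-\xi)^2(1+2\xi)<\mu_\sigma^2 .$$

*Step 4: equality.* If $\mu=\mu_*$, the previous steps force $\mu_\sigma=\mu_*$, $\chi=\bar\chi$, $T=0$ and $D=\bar D$. Then $G\le0$ and $w(X)=w_\sigma(X)$. The comparison principle gives $w=w_\sigma$ and $G\equiv0$.

By (22), $(1-v_t)/(1+v_r)$ is now the positive constant $1-\theta$. Its numerator is non-decreasing and its denominator is non-increasing, so both are constant. Thus $p_r$ and $p_t$ are linear in $\varrho$. They agree at the centre and both vanish at the surface, so they coincide. The star is the Case I star. ∎

### 5.3 The maximum compactness

**Theorem 2.** *For every $N\ge1$, a star satisfying (a) has $|Q|<M$ and*

$$\frac MR<\frac N{N+1},\qquad 8\pi\rho_sM^2<\frac{64N^3}{27(N+1)(2N+1)^2}.$$

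*The bound on $M/R$ is the least upper bound, even among isotropic admissible stars that satisfy the supplementary conditions.*

*Proof.* By (a) and (8), $f(X)>0$. Then (13) gives

$$M^2-Q^2=R^2Zf>0,\qquad \chi<1-s<\frac N{N+1}.$$

The mass bound is (15) combined with $\Phi(s)<\Phi(\frac1{N+1})$, where $b(\frac1{N+1})=\frac{2N+1}{N+1}$.

For sharpness, fix $X$ and take Case III. The factors $N-y$, $[3+(1-2/N)y]/(1+y)$ and $(1+y)^{-2}$ are positive and have negative derivatives. So $\varrho_d>0$ and $\varrho_d'<0$ on $[0,X]$. Also $\epsilon_d/x>0$ there.

The functions $Z$, $\epsilon$ and $\varrho$ are smooth in $x$ and affine in $\delta$. From (8), $f'(0)=p_r(0)$, and (2) then gives $\epsilon(0)=0$. For small $\delta$, conditions (a) and (d) and the inequality $\varrho'<0$ therefore hold. Moreover

$$v_r=v_t=2\delta\varrho_d\,(1+O(\delta)),$$

with an error term that is small in $C^1$. So the sound speeds are positive, causal and strictly decreasing, and $\Gamma\ge2-O(\delta)$.

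As $\delta\to0$, $\chi\to1-s(X)$. This tends to $N/(N+1)$ as $X\to\infty$. ∎

### 5.4 Stars with an increasing electric field

Theorems 1 and 2 do not assert that their extremal stars satisfy (e). Imposing it gives the following.

**Theorem 3.** *Among admissible stars with $N=2$ that satisfy (e),*

$$4(\sqrt5-2)^{3/2}\le\sup\mu\le\mu_*,\qquad 2\sqrt5-4\le\sup\frac MR\le\frac35 .$$

*Both lower bounds are attained by Case II, which also has $\Delta\ge0$ and satisfies the supplementary conditions.*

*Proof.* The upper bound on $\mu$ is Theorem 1.

At the surface $p_r'\le0$, $\Delta\ge0$ and $\epsilon'\ge0$, so (5) gives $yD\ge4Q^2/R^2$. Inserting (13) and (14) yields

$$\chi\le\frac{1+3s-7s^2+3s^3}{1+6s-8s^2+3s^3}<\frac35 .$$

The last inequality is equivalent to $(3s-1)(2s+1)(2-s)>0$.

It remains to check Case II, for which $0\le z\le z_s=3-\sqrt5<\frac45$.

*Field, anisotropy and energy condition.* Since $3\eta z_s<1$, we have $d\epsilon/dz=z(1-3\eta z)>0$ for $z>0$. Since $2\eta=1/(2-z_s)$, we have $\Delta\ge0$, with equality at the surface. Substitution in (12) gives $p_t(z_s)=0$ and $\varrho_s=14-6\sqrt5>0$. Condition (d) follows from

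$$\varrho-p_r-2p_t=\frac{4z(1-z)}{2-z}\ge0 .$$

*Sound speeds.* Put $k=2-z$ and

$$U=-\frac{d\varrho}{dz}=10-7z-3\eta z^2\ge4\sqrt5-5>0 .$$

Then

$$v_t=1-\frac{6-4z}U,\qquad v_r=\frac{8(k-k^{-2})}U-1 .$$

The first strictly decreases, since $-U^2\,dv_t/dz=2+36\eta z-12\eta z^2>0$. The second strictly decreases provided that

$$\frac{k^3+2}{k^4-k}>\frac{7+6\eta z}{U}.$$

Because $\eta<\frac5{12}$, the right side is at most $(28+10z)/(40-28z-5z^2)$. After cross-multiplication, it suffices to show that

$$8-32z+164z^2(1-z)+5z^4(10-z)>0 .$$

For $z\le\frac45$ this expression is at least $8(1-2z)^2+\frac45z^2>0$.

Both squared sound speeds equal $2/5$ at the centre. At the surface,

$$v_r=\frac{3\sqrt5-6}{4\sqrt5-5}>0,\qquad v_t=\frac1{4\sqrt5-5}>0 .$$

So both pressures strictly decrease to zero, and (a)–(c) hold. The bound $v_r\le\frac25$ gives $p_r\ge\frac25(\varrho-1)$. Therefore $\Gamma\ge(7\varrho-2)/[5(\varrho-\varrho_s)]>7/5$.

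*Boundary values.* At the surface $s=1/\sqrt5$ and $Z=\sqrt5-2$. Equations (13) and (14) give

$$\chi=2\sqrt5-4,\qquad D=4\sqrt5-8,\qquad \frac{Q^2}{R^2}=5\sqrt5-11 .$$

Hence $\mu^2=16(\sqrt5-2)^3$. ∎

## 6 An Application to Strange Stars

We use the surface density $\rho_s=4.68\times10^{14}\,\mathrm{g\,cm^{-3}}$ and the constants of [5]. Then $(8\pi\rho_s)^{-1/2}=10.70\ \mathrm{km}=7.198M_\odot$. Table 1 converts the results for $N=2$ into these units.

**Table 1.** Largest mass and compactness of Wyman–Adler stars. The two quantities are maximized separately.

| Class | $\mu$ | $M/M_\odot$ | $2M/R$ |
|---|---|---|---|
| Best values reported in [5] | 0.403 | 2.90 | 0.864 |
| Case II, satisfying (a)–(e) | 0.459 | 3.30 | 0.944 |
| Supremum under (a)–(e) | 0.458 to 0.49 | 3.30 to 3.53 | 0.944 to 1.2 |
| Supremum under (a)–(d) | $\mu_*\in(0.48,0.49)$ | 3.45 to 3.53 | exactly $4/3$ |
| Upper bound under (a) alone | 0.503 | 3.62 | $4/3$ |

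The Case II star has $R=10.39$ km and $Q/M=0.90$. It is about 14% heavier than the heaviest star of [5], which has $Q/M=0.94$.

The maximizers of Theorem 1 are at least 19% heavier than that star. By (19) and (20) they have $X_\sigma>3$ and $\sigma<\frac12$, with a constant squared sound speed between $1/3$ and $4/11$. Their equation of state is thus close to that of the MIT bag model, although no equation of state was assumed.

The model of [7] has $P_c>\rho_c/3$ and so lies outside Theorem 1. The last row of the table does not require (d).

## 7 Concluding Remarks

We have determined the maximum mass of admissible Wyman–Adler stars over all charge distributions and anisotropies, and the supremum of the compactness for every exponent $N\ge1$. Under (a)–(d), anisotropy cannot raise the maximum mass, since every anisotropic star is strictly lighter than the best isotropic one. The gain seen in [5] within particular families disappears once the charge distribution is free.

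Some questions remain open. When the electric field must increase outward, we have bounded the maximum mass to within 7% but have not found it exactly, and the bounds on the compactness are further apart. The mass bound in Theorem 2 is not claimed to be sharp. All results assume the potential (1); other potentials allow charged spheres with $M/R$ arbitrarily close to 1 [14]. Finally, the criteria used here concern equilibrium, and we have not examined dynamical stability.
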